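# Lifespan of the quasineutral limit and blow-up for Vlasov–Benney with Penrose stable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasineutral limit of the one-dimensional Vlasov–Poisson system for ions, for large data and beyond short times. We prove that solutions of the limit Vlasov–Benney equation remain smooth, and approximate those of Vlasov–Poisson, for as long as the Penrose condition holds. On the torus, this condition breaks down in finite time for every datum that is not homogeneous. We also prove finite time blow-up for the limit equation, for data that include cold local Maxwellians.

## 1. Introduction and main results

We are interested in the length of time during which a plasma can be regarded as quasineutral. We consider ions in one space dimension, with massless electrons following a linearized Maxwell–Boltzmann law:
$$
\partial_t f_\varepsilon+v\partial_x f_\varepsilon-\partial_xV_\varepsilon\,\partial_v f_\varepsilon=0,\qquad V_\varepsilon-\varepsilon^2\partial_x^2V_\varepsilon=\int_{\mathbb R} f_\varepsilon\,dv-1,\qquad f_\varepsilon|_{t=0}=f^0. \tag{1.1}
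$$
Here $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$, $v\in\mathbb R$, and $\varepsilon$ is the scaled Debye length. For fixed $\varepsilon$ the mass controls the field, and smooth solutions are global. Setting $\varepsilon=0$ gives the Vlasov–Benney (or Vlasov–Dirac–Benney) equation
$$
\partial_t f+v\partial_x f-\partial_x\rho\,\partial_v f=0,\qquad \rho=\int_{\mathbb R} f\,dv,\qquad f|_{t=0}=f^0, \tag{1.2}
$$
in which the force loses one derivative. We shall also consider (1.2) for $x\in\mathbb R$.

Quasineutral limits were first justified for analytic data [Gr96] and for monokinetic data [Br]. In Sobolev spaces, unstable velocity profiles make (1.2) ill-posed [BN, HKN] and invalidate the limit [HKH]; see [BEH] for recent results in this direction. On the stable side, Bardos and Besse [BB] solved (1.2) locally for one bump profiles. Han-Kwan and Rousset [HKR] then proved local well-posedness and the quasineutral limit, in any dimension, for all Penrose stable data. These are short time results (see the survey [GPI]), and they leave three questions open.

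- What limits the lifespan of a Penrose stable solution?
- Can Penrose stability hold for all times?
- Do Penrose stable data lead to singularities?

We answer these questions in dimension one.

In this dimension, (1.2) is a kinetic form of Benney's long wave equations [Be, Za], and we shall use their classical generating function of conservation laws [KM, GT]. For shear flows, Teshukov [Te85, Te92] based on it a notion of hyperbolicity and a local Cauchy theory; see also [CEGP]. A change of type during the evolution was observed for a related model in [CL]. Breaking is known for simple waves [Fr] and for some finite-dimensional reductions [Bi], by mechanisms going back to Lax [La]. These rely on real characteristic speeds, which the Penrose condition excludes: all waves are then Landau damped.

Let us introduce some notation. The space variable belongs to $\mathbb X=\mathbb T$ or $\mathbb R$. We set
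$$
\|h\|_{k,l}=\sum_{j\le k}\|\langle v\rangle^l\nabla^j_{x,v} h\|_{L^2(\mathbb X\times\mathbb R)},
$$
and $\mathcal S$ is the space where all these norms are finite. We denote by $\mathcal A$ the set of smooth $f\ge0$ such that $\partial_xf\in\mathcal S$ and all the $\langle v\rangle^l\nabla^jf$ are bounded. A *smooth solution* is a solution that is continuous in time with values in $\mathcal A$.

For $z$ in the upper half-plane $\mathbb C_+$, let $\mathcal Ch(z)=\int \frac{h(w)}{z-w}\,dw$. Its boundary value is
$$
\mathcal Ch(v)=\mathcal Hh(v)-i\pi h(v),\qquad \mathcal Hh(v)=\mathrm{p.v.}\int\frac{h(w)}{v-w}\,dw .
$$
These operators act on the velocity variable only. To $f\in\mathcal A$ we associate
$$
\lambda=z+\mathcal Cf,\qquad P=\partial_z\lambda=1+\mathcal C\partial_vf,\qquad J=(1+\mathcal H\partial_vf)\,\partial_xf-\partial_vf\,\mathcal H\partial_xf .
$$
The Penrose function of [HKR] is $(\eta^2+P)/(1+\eta^2)$, where $\eta$ is the wave number in Debye units. Their condition therefore reads
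$$
\operatorname{dist}\big(P(\mathbb X\times\overline{\mathbb C_+}),\,(-\infty,0]\big)>0, \tag{1.3}
$$
and we then say that $f$ is *Penrose stable*. Following Teshukov, we say that $f$ is *hyperbolic* if it satisfies the weaker condition
$$
\kappa(f):=\inf_{\mathbb X\times\overline{\mathbb C_+}}|P|>0 .
$$

Our first result shows that only the vanishing of $\kappa$ can stop the solution.

**Theorem 1.** *Let $f^0\in\mathcal A$ be hyperbolic. Then (1.2) has a smooth solution on an interval $[0,T_*)$, $0<T_*\le\infty$, which is hyperbolic at each time and unique among smooth solutions. The function $J$ is constant along the characteristics, and*
$$
\partial_x\rho=\int_{\mathbb R}\frac{J}{|P|^2}\,dv. \tag{1.4}
$$
*If $T_*<\infty$, then $\displaystyle\liminf_{t\to T_*}\kappa(f(t))=0$.*

The local existence is close to the results of [Te92, HKR]; the main point is the last assertion. No norm of $f$ appears in it and the data may be large. In contrast with fluid models, no shock can form while the Penrose function stays away from zero.

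When $f^0$ is Penrose stable, we let $T_P$ be the supremum of the $T<T_*$ such that $f(t)$ is Penrose stable on $[0,T]$. We denote the conserved mass and energy on the torus by $\mathcal M=\iint f\,dxdv$ and $\mathcal E=\iint v^2f\,dxdv+\int\rho^2dx$.

**Theorem 2.** *Let $\mathbb X=\mathbb T$ and let $f^0\in\mathcal A$ be Penrose stable.*

*(i) For all $T<T_P$ and all $k,l$, we have $\sup_{[0,T]}\|f_\varepsilon-f\|_{k,l}=O(\varepsilon^2)$ as $\varepsilon\to0$.*

*(ii) Unless $f^0$ is independent of $x$, the number $W=\iint (f^0)^{7/13}|J^0|^{1/13}dxdv$ is positive, and*
$$
T_P\le 2\mathcal M\,\big[2\pi(2\pi+\mathcal M)(\mathcal M+\mathcal E)\big]^6\,W^{-13}<\infty .
$$

*(iii) For every $t\in(T_P,T_*)$, there are $x\in\mathbb T$ and $z\in\mathbb C_+$ with $P(t,x,z)<0$.*

Homogeneous equilibria are thus the only periodic solutions that remain Penrose stable forever. Assertion (iii) means that stability is never recovered: linearized about the profile $f(t,x,\cdot)$, the system (1.1) has a mode with growth rate of order $1/\varepsilon$. Near an equilibrium, the bound in (ii) is sharp up to a logarithm.

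**Corollary 1.** *Let $\mu(v)>0$ be a Penrose stable element of $\mathcal A$, and let $h\in\mathcal S$ satisfy $|h|\le\mu$ and $\partial_xh\not\equiv0$. For $f^0=\mu+\delta h$ on the torus and $\delta>0$ small,*
$$
\frac{c}{\delta|\log\delta|}\le T_P\le\frac C\delta .
$$

The loss of stability need not be a singularity. Our next result rules out any classical continuation, stable or not. A *classical solution* on $[0,T]$ is a nonnegative $C^1$ solution such that $\langle v\rangle^5(|f|+|\nabla_{t,x,v}f|)$ is bounded.

**Theorem 3.** *Let $\mathbb X=\mathbb T$. Let $F\in\mathcal A$ be positive, $\rho_0=\int F\,dv$, and $u_0\in C^\infty(\mathbb T)$. Assume that $(\rho_0,u_0)$ is not constant and that*
$$
\alpha:=\max\,(u_0-2\sqrt{\rho_0})<\beta:=\min\,(u_0+2\sqrt{\rho_0}). \tag{1.5}
$$
*There exist $T,\theta_0>0$ such that (1.2) has no classical solution on $[0,T]$ with datum*
$$
f^0=\frac1{\sqrt\theta}\,F\Big(x,\frac{v-u_0(x)}{\sqrt\theta}\Big)+g,
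$$
*whenever $0<\theta\le\theta_0$ and $\sup\,\langle v\rangle^5(|g|+|\nabla g|)\le\theta_0$. For $g=0$, the solutions of (1.1) satisfy $\sup_{[0,T]}\|f_\varepsilon\|_{3,6}\to\infty$ as $\varepsilon\to0$.*

If $F(x,\cdot)$ has a single critical point for each $x$, the data with $g=0$ are Penrose stable for all $\theta$. This covers local Maxwellians, including analytic ones. Condition (1.5) is the usual condition excluding vacuum for the shallow water equations, and it is automatic when $u_0=0$. By the symmetry $f\mapsto cf(ct,x,v/c)$ of (1.2), we obtain the following: *for any positive $F\in\mathcal A$ with nonconstant density, the datum $AF$ has no classical solution on $[0,T/\sqrt A]$ when $A$ is large.*

On the line, a singularity can form before any loss of hyperbolicity. Let $M_\theta(v)=(2\pi\theta)^{-1/2}e^{-v^2/2\theta}$.

**Theorem 4.** *Let $\mathbb X=\mathbb R$ and $0<\rho_-<\rho_+$. There is $\theta_0>0$ with the following property. If $0<\theta\le\theta_0$, if $\rho_0(\pm\infty)=\rho_\pm$, and if $\rho_0'$ is a positive Schwartz function, then the solution with the Penrose stable datum $\rho_0(x)M_\theta(v)$ satisfies*
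$$
T_*<\infty,\qquad \int_0^{T_*}\|\partial_x^2\rho(t)\|_{L^\infty}\,dt=\infty .
$$

**Remark.** If a solution on $\mathbb T^d\times\mathbb R^d$ depends on $x$ only through $x_1$, its integral in $(v_2,\dots,v_d)$ solves (1.2) and inherits the Penrose condition. Theorem 2(ii) and Theorem 3 therefore apply to planar solutions in every dimension. We do not treat other multidimensional data. We do not describe (1.1) after $T_P$, and we do not know whether $T_*<\infty$ for all inhomogeneous periodic data.

## 2. Strategy

It is classical that $\lambda$ is constant along the characteristics of (1.2). Our starting point is that $P$ then solves the Jacobi equation $\ddot P+\partial_x^2\rho\,P=0$ along each characteristic. Up to a constant, $J$ is the Wronskian of its real and imaginary parts.

- The function $m=J/|P|^2$ solves a closed equation *without loss of derivatives*:
$$
\partial_tm+v\partial_xm-\Big(\int m\,dv\Big)\partial_vm=2m\,\mathcal Hm .
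$$
This is a continuous analogue of the Gibbons–Tsarev system [GT], with the nonlinearity of the Constantin–Lax–Majda model [CLM] (Section 3).

- A lower bound on $\kappa$ controls $m$, but not the Lipschitz norm of the field, which energy estimates normally require. We avoid this norm by differentiating along $\partial_v$ and $\partial_x-(\mathcal Hm)\partial_v$, whose commutators with the equation do not involve it. A logarithmic estimate in the spirit of [BKM] then closes the argument (Section 4).

- The argument of $P$ is monotone along each characteristic, with speed $\pi J/|P|^2$. Under (1.3) its total variation is less than $2\pi$, so $|P|$ has to become large. But (1.3) also bounds $|P|^{1/3}$ on average. This gives Theorem 2(ii). The convergence in Theorem 2(i) combines the linear estimates of [HKR] with approximate solutions of high order, as in [Gr00] (Section 5).

- For cold data, $\lambda$ takes its bounded boundary values near two real half-lines, and this property is conserved. It forces any classical solution to remain almost monokinetic, even after the shallow water equations would have formed a shock. On the torus we get a contradiction from the commutation relation of compensated compactness [Ta, DP, LPT], used for long time averages as in [CF]. On the line we show that a global solution would produce a rarefaction wave joining the end states, and that there is none (Section 6).

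Section 7 contains two lemmas of complex analysis that are used throughout.

## 3. Proof of Theorem 1: an equation without loss of derivatives

Given a field $E(t,x)$, we set $\mathcal T=\partial_t+v\partial_x+E\partial_v$. This operator acts on functions of $z\in\overline{\mathbb C_+}$ by replacing $v$ with $z$. Since $z\,\mathcal Ch=\mathcal C(vh)+\int h\,dv$ and $\partial_z\mathcal Ch=\mathcal C\partial_vh$, we have
$$
\mathcal T\mathcal Ch=\mathcal C\mathcal Th+\partial_x\int h\,dv. \tag{3.1}
$$
Hence, if $\mathcal Tf=0$ and $e=E+\partial_x\rho$,
$$
\mathcal T\lambda=e,\qquad \mathcal TP=-\partial_x\lambda,\qquad \mathcal T\partial_x\lambda=\partial_xe-\partial_xE\,P. \tag{3.2}
$$
For solutions of (1.2), $e=0$. We also note that $J=-\frac1\pi\operatorname{Im}(\overline P\,\partial_x\lambda)$ on the real axis.

**Lemma 1.** *A smooth solution of (1.2) satisfies $\mathcal TJ=0$. If it is hyperbolic, then $m=J/|P|^2$ belongs to $\mathcal S$, the function $Q=\mathcal Cm$ satisfies*
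$$
\partial_x\lambda=QP,\qquad \mathcal TP=-QP, \tag{3.3}
$$
*and $m$ solves*
$$
\mathcal Tm=2m\,\mathcal Hm,\qquad E=-\int m\,dv. \tag{3.4}
$$

*Proof.* By (3.2), $\mathcal T(\overline P\partial_x\lambda)=-|\partial_x\lambda|^2-\partial_xE\,|P|^2$ is real on the real axis, so $\mathcal TJ=0$.

If $f$ is hyperbolic, $\partial_x\lambda/P$ is holomorphic, vanishes at infinity, and has imaginary part $-\pi m$ on $\mathbb R$. By Lemma 4 in Section 7, it equals $\mathcal Cm$. Comparing the terms in $1/z$ gives $\int m\,dv=\partial_x\rho$, which is (1.4). Finally, (3.2) yields
$$
\mathcal TQ=Q^2-\partial_xE, \tag{3.5}
$$
whose imaginary part on the real axis is (3.4). ∎

**Lemma 2.** *For $m^0\in\mathcal S$, (3.4) has a unique maximal solution $m\in C([0,T_*);\mathcal S)$. If $T_*<\infty$, then $\|m(t)\|_{3,1}$ is unbounded.*

*Proof.* We have $\|E\|_{H^k}\lesssim\|m\|_{k,1}$ and $\|\mathcal Hm\|_{k,0}\lesssim\|m\|_{k,0}$. For $k\ge3$ and $l\ge1$, the usual product and commutator estimates give
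$$
\frac d{dt}\|m\|_{k,l}\lesssim\Big(1+\min\big(\|m\|_{k,1},\|m\|_{k-1,l}\big)\Big)\|m\|_{k,l}.
$$
The case $(k,l)=(3,1)$ provides a time of existence. The first term in the minimum then propagates all weights for $k=3$, and the second propagates higher derivatives by induction. The difference of two solutions is estimated in $\|\cdot\|_{0,1}$. The standard iteration for transport equations therefore applies. ∎

**Lemma 3.** *Let $f^0\in\mathcal A$ be hyperbolic, and let $m$ solve (3.4) with datum $J^0/|P^0|^2$. Then the solution of the linear equation $\mathcal Tf=0$ with datum $f^0$ is a smooth hyperbolic solution of (1.2) on $[0,T_*)$, and $m=J/|P|^2$.*

*Proof.* The field is smooth and belongs to every $H^k$, so $f\in C([0,T_*);\mathcal A)$. Set $Q=\mathcal Cm$. Then (3.5) holds, by (3.1), (3.4) and (7.1).

By Lemma 4, $\partial_x\lambda-QP=\mathcal Cd$ for some $d\in\mathcal S$, with $d|_{t=0}=0$ and $\int d\,dv=\partial_x\rho+E=e$. From (3.2) and (3.5),
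$$
\mathcal T\mathcal Cd=\partial_xe+Q\,\mathcal Cd .
$$
As $e$ is real, the imaginary part gives $\mathcal Td=d\,\mathcal Hm+m\,\mathcal Hd$. An $L^2$ estimate shows that $d=0$. Thus $e=0$, the function $f$ solves (1.2), and (3.3) holds.

By (3.3), $|P|\ge\kappa(f^0)\exp(-\int_0^t\|Q\|_\infty)$ on the real axis. Since $P$ tends to $1$ at infinity and depends continuously on $t$, the argument principle shows that it has no zero in $\mathbb C_+$. By the maximum principle for $1/P$, the same lower bound holds in $\mathbb C_+$. ∎

This proves existence. Any smooth solution with the same datum is hyperbolic for a short time. As long as it is, Lemmas 1 and 2 show that it has the same field as $f$, and so equals $f$. Uniqueness on $[0,T_*)$ follows by continuity.

## 4. Proof of Theorem 1: continuation

Assume that $T_*<\infty$ and $\kappa(f(t))\ge\kappa_0>0$ on $[0,T_*)$. We shall bound $\|m\|_{3,1}$, in contradiction with Lemma 2. All the bounds below are uniform on $[0,T_*)$.

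### 4.1. Bounds on $m$

Along a characteristic, the velocity changes by at most $b(t)=\int_0^t\|E\|_\infty$. Since $J$ is transported, (1.4) gives
$$
b'\le C\kappa_0^{-2}\,\|\langle v\rangle^2J^0\|_\infty\,(1+b). \tag{4.1}
$$
Thus $b$ is bounded. As $|m|\le\kappa_0^{-2}|J|$ and the flow preserves measure,
$$
\|\langle v\rangle^2m\|_\infty+\|m\|_{0,2}\le B \tag{4.2}
$$
for some constant $B$.

### 4.2. First derivatives

Set $a=\mathcal Hm$ and $D=\partial_x-a\partial_v$. The real part of (3.5) is $\mathcal Ta=a^2-\pi^2m^2-\partial_xE$. Combining it with $[\mathcal T,\partial_x]=-\partial_xE\,\partial_v$ and $[\mathcal T,\partial_v]=-\partial_x$, we see that $\partial_xE$ cancels:
$$
[\mathcal T,\partial_v]=-D-a\partial_v,\qquad [\mathcal T,D]=aD+\pi^2m^2\partial_v. \tag{4.3}
$$
Applying $\partial_v$ and $D$ to $\mathcal Tm=2ma$, we get
$$
\begin{aligned}
\mathcal T\partial_vm&=a\,\partial_vm-Dm+2m\,\mathcal H\partial_vm,\\
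\mathcal TDm&=3a\,Dm+\pi^2m^2\partial_vm+2m\,Da .
\end{aligned}
$$
There is a second cancellation in $Da=\mathcal H(Dm)+\mathcal H(a\partial_vm)-a\mathcal H\partial_vm$. Indeed, the real part of (7.1), for the pair $(m,\partial_vm)$, turns this into
$$
Da=\mathcal H(Dm)-\mathcal H(m\,\mathcal H\partial_vm)-\pi^2m\,\partial_vm .
$$
Let $U_1=\|\partial_vm\|_{L^4}$, $U_2=\|Dm\|_{L^4}$ and $A=\|a\|_\infty$. Since $\mathcal H$ is bounded on $L^4$,
$$
U_1'\le U_2+C(A+B)U_1,\qquad U_2'\le C(A+B)U_2+CB^2U_1. \tag{4.4}
$$
Morrey's inequality bounds the $C^{1/2}$ seminorm of $m$ by $C\|\nabla m\|_{L^4}\le C(1+A)U$, where $U=U_1+U_2$. By (7.2),
$$
A\le CB\log\Big(e+\frac{(1+A)U}{B}\Big). \tag{4.5}
$$
It follows that $A\lesssim\log(e+U)$ and $U'\lesssim U\log(e+U)$. Hence $U$ and $A$ are bounded.

### 4.3. Higher derivatives

We prove by induction on $k$ that $m$ is bounded in $W^{k,p}$ for all $2\le p<\infty$. The case $k=0$ follows from (4.2). Assume the result at order $k-1$; it then holds for $a$ as well.

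We call a *remainder* any finite sum of products of derivatives of $m$ and $a$ of order at most $k-1$. By Hölder's inequality, remainders are bounded in each of these spaces $L^p$.

Let $Y$ range over the words of length $k$ in $D$ and $\partial_v$. Modulo remainders, the functions $Ym$ and the components of $\nabla^km$ are linear combinations of each other, with coefficients that are polynomials in $a$. Since $a$ is bounded,
$$
\|\nabla^ka\|_{L^p}\lesssim\|\nabla^km\|_{L^p}\lesssim1+\sum_Y\|Ym\|_{L^p}.
$$
Moreover, $\mathcal TYm=Y(2ma)+[\mathcal T,Y]m$. By (4.3), this is, modulo a remainder, a linear combination of components of $\nabla^km$ and $\nabla^ka$ whose coefficients are polynomials in $(a,m)$. Therefore
$$
\frac d{dt}\sum_Y\|Ym\|_{L^p}\lesssim1+\sum_Y\|Ym\|_{L^p},
$$
which completes the induction.

In particular $\|m\|_{6,0}$ is bounded. Interpolating with the bound on $\|m\|_{0,2}$, we find that $\|m\|_{3,1}$ is bounded. Theorem 1 is proved. ∎

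## 5. Proof of Theorem 2

### 5.1. Loss of the Penrose condition

For $t<T_*$, let $\Theta$ be the continuous argument of $P$ on $\overline{\mathbb C_+}$ that vanishes at infinity. By the maximum principle, (1.3) holds if and only if $|\Theta|<\pi$ on $\mathbb T\times\mathbb R$. By (3.3), on the real axis,
$$
\mathcal T\Theta=\pi\,\frac{J}{|P|^2}. \tag{5.1}
$$
Since $J$ is transported, $\Theta$ is monotone along every characteristic.

Let $T<T_P$. By (5.1), $\int_0^T|J||P|^{-2}dt\le2$ along each characteristic. We multiply by $f^0$ and integrate over the initial points:
$$
\int_0^T\!\!\iint f\,\frac{|J|}{|P|^2}\,dxdvdt\le2\mathcal M. \tag{5.2}
$$
On the other hand, $P^{1/3}$ is bounded and holomorphic in $\mathbb C_+$, and $\operatorname{Re}P^{1/3}\ge\frac12|P|^{1/3}$. Also $|P(t,x,i)|\le1+\rho$. The Poisson formula at the point $i$ gives
$$
\iint\frac{|P|^{1/3}}{1+v^2}\,dxdv\le2\pi\int(1+\rho)^{1/3}dx\le2\pi(2\pi+\mathcal M). \tag{5.3}
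$$
We now write
$$
f^{7/13}|J|^{1/13}=\Big(f\frac{|J|}{|P|^2}\Big)^{1/13}\Big(\frac{|P|^{1/3}}{1+v^2}\Big)^{6/13}\big((1+v^2)f\big)^{6/13}.
$$
The left-hand side is transported, so its integral equals $W$ at all times. Hölder's inequality in $(t,x,v)$, together with (5.2) and (5.3), yields
$$
TW\le(2\mathcal M)^{1/13}\big[2\pi(2\pi+\mathcal M)(\mathcal M+\mathcal E)\big]^{6/13}\,T^{12/13}.
$$
This is the bound in (ii).

Suppose that $W=0$. Then $J^0=0$ where $f^0>0$. Where $f^0=0$, we have $\nabla f^0=0$ and again $J^0=0$. By (3.3), $\partial_x\lambda^0=0$, that is, $\partial_xf^0=0$. This proves (ii).

If $T_P<T_*$, then at time $T_P$ we have $|\Theta|=\pi$ at some point of $\mathbb T\times\mathbb R$. On the characteristic through this point $\Theta$ is not constant, so it is strictly monotone by (5.1). Thus $|\Theta|>\pi$ on it at all later times. Moving from this characteristic to $i\infty$ along a vertical line, we meet a point of $\mathbb C_+$ where $|\Theta|=\pi$. This proves (iii).

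### 5.2. Convergence up to $T_P$

Fix $T<T_P$, $k\ge3$ and $l\ge1$. For a kernel $G$, set
$$
K_Gh(t,x)=\int_0^t\!\!\int\partial_xh\big(s,x-(t-s)v\big)\,G(t,s,x,v)\,dvds .
$$
We use two results of [HKR], numbered as in the arXiv version. The norms are those of $L^2([0,\tau]\times\mathbb T)$, with $\tau\le1$.

**(a)** (Proposition 1 and Remark 3.) $\|K_Gh\|\le C\sup_{s,t}\|G(t,s)\|_{3,1}\,\|h\|$.

**(b)** (Corollary 1.) If $\varphi\in\mathcal A$ is Penrose stable and $h=K_{\partial_v\varphi}(1-\varepsilon^2\partial_x^2)^{-1}h+R$, then $\|h\|\le C\|R\|$. The constant depends only on finitely many norms of $\varphi$ and on the distance in (1.3), and not on $\varepsilon\in(0,1]$.

*Step 1: an approximate solution.* For $S\in C([0,T];\mathcal S)$, the linearized equation
$$
\mathcal Tg-\partial_vf\,\partial_x\!\int g\,dv=S,\qquad g|_{t=0}=0,
$$
has a solution in $C([0,T];\mathcal S)$. Indeed, define $\tilde S$ by $\mathcal C\tilde S=\mathcal CS/P$. Solve the transport equation $\mathcal Th=m\mathcal Hh+h\mathcal Hm+\tilde S$ with zero datum, and define $g$ by $\mathcal Cg=P\,\mathcal Ch$. Then $\int g\,dv=\int h\,dv$, and (3.1), (3.3), (7.1) give
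$$
\mathcal T\mathcal Cg=\mathcal CS+P\,\partial_x\!\int g\,dv .
$$
The imaginary part is the desired equation.

Expanding $(1-\varepsilon^2\partial_x^2)^{-1}$ in powers of $\varepsilon^2$, we can therefore construct, for any $N$, a function $\bar f=f+\sum_{j=1}^N\varepsilon^{2j}f_j$ with datum $f^0$ that solves (1.1) up to an error $\mathcal R=O(\varepsilon^{2N+2})$ in every norm of $\mathcal S$. Let $\bar E$ be its field and $\bar{\mathcal T}$ its transport operator. The difference $g=f_\varepsilon-\bar f$ satisfies
$$
\bar{\mathcal T}g=\partial_x\phi\,\partial_v\bar f+S,\qquad S=\partial_x\phi\,\partial_vg-\mathcal R, \tag{5.4}
$$
where $\phi=(1-\varepsilon^2\partial_x^2)^{-1}\sigma$ and $\sigma=\int g\,dv$.

*Step 2: a linear estimate.* We claim that there is $\tau>0$, independent of $N$, such that for $\varepsilon$ small and any interval $I=[t_0,t_1]\subset[0,T]$ of length at most $\tau$,
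$$
\|\sigma\|_{L^2(I\times\mathbb T)}\lesssim\|g(t_0)\|_{0,1}+\int_I\|S\|_{0,1}\,dt. \tag{5.5}
$$
We integrate (5.4) along the characteristics $(X,V)(s;t,x,v)$ of $\bar{\mathcal T}$, and then in $v$. The flow preserves measure and changes velocities by a bounded amount. Hence the contributions of $g(t_0)$ and $S$ are bounded by the right-hand side of (5.5).

In the remaining term we write $X=x-(t-s)w$, with
$$
w=v-\frac1{t-s}\int_s^t(s'-s)\,\bar E(s',X(s'))\,ds' .
$$
Both $w-v$ and $V-v$ are $O(\tau)$, as are their derivatives in $(x,v)$. Taking $w$ as the integration variable and $t_0$ as the origin of time, we can write this term as $K_G\phi$, where
$$
\|G(t,s)-\partial_vf(t_0)\|_{3,1}\le C\tau+C_N\varepsilon^2 .
$$
By (a) and (b), applied with $\varphi=f(t_0)$, the contribution of $G-\partial_vf(t_0)$ can be absorbed when $\tau$ and $\varepsilon$ are small. This proves (5.5).

*Step 3: bootstrap.* Assume that $\|g\|_{k,l}\le\varepsilon^2$ on $[0,T']\subset[0,T]$. Since $\|\partial_x\phi\|_{L^2}\le\varepsilon^{-1}\|\sigma\|_{L^2}$, we have
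$$
\|S\|_{0,l}\lesssim\varepsilon\|\sigma\|_{L^2}+\varepsilon^{2N+2}.
$$
For $I\subset[0,T']$, (5.5) and the $L^2$ estimate for (5.4) then give
$$
\sup_I\|g\|_{0,l}\lesssim\varepsilon^{-1}\big(\|g(t_0)\|_{0,l}+\varepsilon^{2N+2}\big).
$$
After at most $L=\lceil T/\tau\rceil$ steps, $\|g\|_{0,l}\lesssim\varepsilon^{2N+2-L}$ on $[0,T']$. Next, by interpolation,
$$
\|\partial_x\phi\|_{H^k}\lesssim\varepsilon^{-2}\|\sigma\|_{H^{k-1}}\lesssim\|\sigma\|_{H^k}+\varepsilon^{-2k}\|\sigma\|_{L^2}.
$$
The energy estimate for (5.4) thus reads
$$
\frac d{dt}\|g\|_{k,l}\lesssim\|g\|_{k,l}+\varepsilon^{2N+2-L-2k}.
$$
We choose $2N>L+2k$. For $\varepsilon$ small we obtain $\|g\|_{k,l}\le\varepsilon^2/2$ on $[0,T']$, and the bootstrap closes. This proves (i). ∎

### 5.3. Proof of Corollary 1

As $\delta\to0$, $J^0/\delta$ converges to $-\frac1\pi|P_\mu|^2\operatorname{Im}(\mathcal C\partial_xh/P_\mu)$, where $P_\mu=1+\mathcal C\mu'$. By Lemma 4 this limit does not vanish identically. Fatou's lemma gives $W\ge c\,\delta^{1/13}$, and the upper bound follows from Theorem 2(ii).

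For the lower bound, fix $\eta>0$ such that $|\Theta^0|\le\pi-2\eta$ for small $\delta$. Consider $t<\min(T_*,1/\delta)$ such that $\int_0^t\|Q\|_\infty\le\eta$. By (3.3), on $[0,t]$ the solution is Penrose stable and $\kappa$ is bounded below uniformly in $\delta$.

Since $J^0=O(\delta)$, (4.1) shows that $b$ is bounded, so we may take $B=C\delta$ in (4.2). Then (4.4) gives $\delta U_1+U_2\le C\delta$, and (4.5) gives $A\le C\delta|\log\delta|$. Hence
$$
\int_0^t\|Q\|_\infty\le Ct\,\delta|\log\delta| .
$$
We conclude by a continuity argument and Theorem 1. ∎

## 6. Proofs of Theorems 3 and 4

For $a_1<a_2$, we set $\Omega(a_1,a_2)=\mathbb C\setminus\big((-\infty,a_1]\cup[a_2,\infty)\big)$. To the monokinetic profile $\rho\delta_u$ corresponds the function $\lambda=z+\rho/(z-u)$. It maps $\mathbb C_+$ conformally onto $\Omega(R_-,R_+)$, where $R_\pm=u\pm2\sqrt\rho$.

### 6.1. Proof of Theorem 3

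If the first assertion is false, there are classical solutions $f_n$ on $[0,n]$ with $\theta_n\to0$ and $g_n\to0$. Their masses and energies are conserved and bounded uniformly in $n$. We write $\Omega=\Omega(\alpha,\beta)$.

*Step 1: the range of $\lambda_n$.* Let $\Sigma_n$ be the closed set $\lambda_n(0,\mathbb T\times\mathbb R)$. We claim that any compact subset of $\Omega$ is disjoint from $\Sigma_n$ for large $n$. With $y=v-u_0(x)$,
$$
\lambda_n(0,x,v)=u_0+y+\theta_n^{-1/2}\,\mathcal CF\big(x,y/\sqrt{\theta_n}\big)+o(1).
$$
Suppose that this converges to $w\in\mathbb C$ along a sequence $(x_n,y_n)$. Since $\operatorname{Im}\mathcal CF=-\pi F<0$, we must have $|y_n|/\sqrt{\theta_n}\to\infty$. The expression then equals
$$
u_0+y_n+\frac{\rho_0+o(1)}{y_n}+o(1).
$$
So $w$ is real and $|w-u_0(x)|\ge2\sqrt{\rho_0(x)}$ for some $x$. Hence $w\notin\Omega$, which proves the claim.

At later times, $\lambda_n-v$ is continuous and bounded on the real axis, belongs to $H^1_{t,x,v}$, and $\mathcal T\lambda_n=0$ by (3.2). Thus $\iint\Phi(\lambda_n)\,dxdv$ is conserved for every $\Phi\in C^1_c(\mathbb C)$. Taking $\Phi\ge0$ supported outside $\Sigma_n$, we get
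$$
\lambda_n(t,x,v)\in\Sigma_n\qquad\text{for all }t,\ x\text{ and real }v .
$$

*Step 2: conservation laws.* The number of roots $z\in\mathbb C_+$ of $\lambda_n(t,x,z)=w$ is locally constant in $w\notin\Sigma_n$. It equals one when $\operatorname{Im}w$ is large. Since $\Sigma_n$ does not meet $\mathbb C_+$ and $\Omega$ is connected, there is exactly one root $p_n(t,x,w)$ for $w$ in a given compact subset of $\Omega$ and $n$ large. This root is simple and holomorphic in $w$. Differentiating $\lambda_n(t,x,p_n)=w$ and using $\mathcal T\lambda_n=0$, we find
$$
\partial_tp_n+\partial_x\big(\tfrac12p_n^2+\rho_n\big)=0. \tag{6.1}
$$
For $w\in\mathbb C_+$ we have $\operatorname{Im}w=\operatorname{Im}p_n\,\big(1-\int f_n|p_n-v|^{-2}dv\big)$. So the integral is less than $1$, and $\operatorname{Im}p_n\ge\operatorname{Im}w$. By Cauchy–Schwarz, $|p_n-w|\le\sqrt{\rho_n}$.

As $p_n$ takes its values in $\mathbb C_+$, the Schwarz–Pick lemma bounds the hyperbolic distance between $p_n(w)$ and $p_n(i)$. Therefore, locally uniformly in $w\in\Omega$,
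$$
|p_n(t,x,w)|\le C\big(1+\sqrt{\rho_n(t,x)}\big). \tag{6.2}
$$

*Step 3: limits of profiles are monokinetic.* Suppose that $f_n(t_n,x_n,\cdot)$ converges narrowly to a finite measure $\nu$. Then $\lambda_n(t_n,x_n,\cdot)$ converges to $\Lambda=z+\mathcal C\nu$ locally uniformly in $\mathbb C_+$.

By (6.2), the functions $p_n(t_n,x_n,\cdot)$ form a normal family on $\Omega$. Any limit $p$ satisfies $\operatorname{Im}p\ge0$ and $\operatorname{Im}p(i)\ge1$. It thus takes its values in $\mathbb C_+$, and $\Lambda(p(w))=w$ on $\Omega$.

By Hurwitz's theorem, $\Lambda$ takes each value of $\Omega$ at most once. Since $\Lambda$ is open and $\Omega$ is dense, $\Lambda$ is injective. Lemma 5 shows that
$$
\nu=\rho\,\delta_u,\qquad R_-\le\alpha<\beta\le R_+,
$$
and that $p_n\to p=\Lambda^{-1}$ on $\Omega$.

For $w\in\mathbb C_+$, define
$$
s_n=p_n(w)-\overline{p_n(\bar w)},\qquad q_n=\tfrac12\Big(p_n(w)^2-\overline{p_n(\bar w)}^{\,2}\Big).
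$$
By (6.1), $\partial_ts_n+\partial_xq_n=0$. The limits $p(w)$ and $\overline{p(\bar w)}$ are the two roots of $(z-w)(z-u)+\rho=0$. Hence, with principal square roots,
$$
s_n\to s=\sqrt{w-R_-}\,\sqrt{w-R_+},\qquad q_n\to\tfrac12(w+u)\,s. \tag{6.3}
$$

*Step 4: averaging.* Let $\langle\cdot\rangle_n$ be the average over $[0,n]\times\mathbb T$, and let $[\,\cdot\,]$ be the average over $\mathbb T$. The quantity $[s_n]$ is conserved. If $\psi$ is the primitive of $s_n-[s_n]$ with zero mean, then
$$
\frac d{dt}[\,\overline{s_n}\,\psi\,]=-2i\operatorname{Im}\big([q_n\overline{s_n}]-[q_n]\,\overline{[s_n]}\big).
$$
By (6.2), $[\overline{s_n}\psi]$ is uniformly bounded, so
$$
\operatorname{Im}\big(\langle q_n\overline{s_n}\rangle_n-\langle q_n\rangle_n\overline{\langle s_n\rangle_n}\big)=O(1/n). \tag{6.4}
$$

We regard $f_n(t,x,\cdot)$ as a random measure, with $(t,x)$ uniformly distributed. The energy bound makes its laws tight for the narrow topology. By the theorems of Prokhorov and Skorokhod, we may assume that a subsequence converges almost surely. By Step 3, the limit is a random monokinetic profile $\rho\delta_u$. We denote the expectation by $\langle\cdot\rangle$.

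By (6.2), the quantities $s_n$, $q_n$ and $q_n\overline{s_n}$ are $O((1+\rho_n)^{3/2})$, while $\langle\rho_n^2\rangle_n$ is bounded. They are therefore uniformly integrable. Passing to the limit in the conservation of $[s_n]$ and in (6.4), we obtain, for $w\in\mathbb C_+$,
$$
\langle s\rangle=[s_0], \tag{6.5}
$$
$$
\operatorname{Im}w\,\big(\langle|s|^2\rangle-|\langle s\rangle|^2\big)=\operatorname{Im}\big(\langle us\rangle\overline{\langle s\rangle}\big). \tag{6.6}
$$
Here $s_0$ is given by (6.3) for the pair $(\rho_0(x),u_0(x))$.

*Step 5: the limit is deterministic.* For real $y$, we have $\operatorname{Im}s(y+i0)=\sqrt{(y-R_-)_+(R_+-y)_+}$. Let $w\to y$ in (6.5), by dominated convergence, with $|y|$ large. We find that $y\notin(R_-,R_+)$ almost surely. Since this interval contains $(\alpha,\beta)$, the variables $R_\pm$, and hence $u$, are bounded.

Let $\vartheta=\arg(w-\frac{\alpha+\beta}2)$. Then $0<\arg(w-R_-)<\vartheta<\arg(w-R_+)<\pi$. So $s(w)$ lies in a deterministic sector of opening $\pi/2$, and
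$$
|\langle s\rangle|\ge\langle|s|\rangle/\sqrt2 .
$$
The function $\Psi=\langle us\rangle/\langle s\rangle$ is therefore bounded and holomorphic in $\mathbb C_+$. By (6.6),
$$
\operatorname{Im}\Psi(w)=\operatorname{Im}w\;\frac{\langle|s-\langle s\rangle|^2\rangle}{|\langle s\rangle|^2}.
$$
For real $y$, $\langle|s(y)|\rangle$ vanishes only if $R_-=y$ almost surely or $R_+=y$ almost surely. This happens for at most two values of $y$. At every other boundary point, $\operatorname{Im}\Psi$ tends to zero.

A bounded harmonic function with this property vanishes identically. Thus $s(i)$ is deterministic. Since $s(i)^2=R_-R_+-1-i(R_-+R_+)$, so is $(\rho,u)$.

*Step 6: conclusion.* As $w\to\infty$,
$$
s=w-u-\frac{2\rho}{w}-\frac{2\rho u}{w^2}-\frac{2(\rho u^2+\rho^2)}{w^3}+O(w^{-4}).
$$
Hence (6.5) gives
$$
\rho=[\rho_0],\qquad \rho u=[\rho_0u_0],\qquad \rho u^2+\rho^2=[\rho_0u_0^2+\rho_0^2].
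$$
The function $(\rho,j)\mapsto j^2/\rho+\rho^2$ is strictly convex, so $(\rho_0,u_0)$ is constant. This is a contradiction.

Finally, suppose that $\sup_{[0,T]}\|f_\varepsilon\|_{3,6}$ is bounded along a sequence $\varepsilon\to0$. By (1.1), $\|\partial_tf_\varepsilon\|_{2,5}$ is bounded too. Ascoli's theorem and the Sobolev embedding then provide a classical solution of (1.2) on $[0,T]$, which we have just excluded. ∎

### 6.2. Proof of Theorem 4

From $M_\theta'=-vM_\theta/\theta$ we get $\mathcal HM_\theta'=(1-v\mathcal HM_\theta)/\theta$. Hence
$$
J^0=\rho_0'\,\big(1+\rho_0/\theta\big)M_\theta>0 .
$$
Consequently $J>0$ and $m>0$ on $[0,T_*)$, and $\rho(t,\cdot)$ is increasing.

On compact subintervals of $[0,T_*)$, the field is bounded and tends to zero as $|x|\to\infty$. By the method of characteristics, $m$ decays rapidly in $(x,v)$, and $f(t,x,\cdot)\to\rho_\pm M_\theta$ in the Schwartz class as $x\to\pm\infty$.

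*Step 1: a conserved quantity.* Let $m_k=\int v^km\,dv$. For $k=0,1,2$,
$$
2\int v^km\,\mathcal Hm\,dv=\iint\frac{v^k-w^k}{v-w}\,m(v)m(w)\,dvdw=k\,m_0m_{k-1},
$$
the last term being zero for $k=0$. This cancels the contribution of the force in (3.4), so that $\partial_tm_k+\partial_xm_{k+1}=0$ for $k\le2$. It follows that
$$
\iint(x-tv)^2\,m\,dxdv\quad\text{is independent of }t. \tag{6.7}
$$
The terms in $z^{-3}$ in (3.3) give $m_2=\partial_x\big(\int v^2f\,dv+\rho^2/2\big)$, whence
$$
\iint v^2m\,dxdv=\theta(\rho_+-\rho_-)+\tfrac12(\rho_+^2-\rho_-^2). \tag{6.8}
$$

*Step 2: a rarefaction wave.* Suppose that $T_*=\infty$ for a sequence of data with $\theta_n\to0$. By (6.7), we can choose $t_n$ so large that $\iint(v-x/t_n)^2m\,dxdv\to0$ at time $t_n$.

We use $r=\rho(t_n,x)\in(\rho_-,\rho_+)$ as a new variable, and we set
$$
c_n(r)=x/t_n,\qquad \Lambda_n(r,z)=\lambda(t_n,x,z),\qquad \nu_{n,r}=m(t_n,x,\cdot)/\partial_x\rho(t_n,x).
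$$
The function $c_n$ is increasing, $\nu_{n,r}$ is a probability density, and by (3.3),
$$
\partial_r\Lambda_n=\partial_z\Lambda_n\;\mathcal C\nu_{n,r},\qquad \iint|v-c_n(r)|^2\,\nu_{n,r}(v)\,dvdr\to0 .
$$
By (6.8), $c_n$ is bounded in $L^2$. Helly's theorem gives a subsequence that converges almost everywhere to a nondecreasing function $c$. Then $\mathcal C\nu_{n,r}(z)\to(z-c(r))^{-1}$ in $L^1(dr)$, locally uniformly in $z\in\mathbb C_+$.

We also have $|\Lambda_n-z|\le\rho_+/\operatorname{Im}z$, so the $\Lambda_n$ are equi-Lipschitz locally in $z$. A subsequence converges to a solution of Loewner's equation
$$
\partial_r\Lambda=\frac{\partial_z\Lambda}{z-c(r)},\qquad \Lambda(\rho_\pm,z)=z+\frac{\rho_\pm}z. \tag{6.9}
$$

*Step 3: there is no such wave.* Along solutions of $d\phi/dr=-1/(\phi-c(r))$ in $\mathbb C_+$, the imaginary part of $\phi$ increases. For $r\le r'$, the flow $\phi_{r,r'}$ is therefore an injective map from $\mathbb C_+$ into itself. By (6.9),
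$$
\Lambda(r,\cdot)=\Lambda(r',\cdot)\circ\phi_{r,r'} .
$$
Taking $r'=\rho_+$ shows that $\Lambda(r,\cdot)$ is injective. Applying the identity between $\rho_-$ and $r$ shows that its image contains $\Omega(-2\sqrt{\rho_-},2\sqrt{\rho_-})$. By Lemma 5,
$$
\Lambda(r,z)=z+\frac{\varrho(r)}{z-u(r)} .
$$
The functions $\varrho$ and $u$ are Lipschitz, as one sees by taking $z=i$. For almost every $r$, (6.9) becomes
$$
\big(\varrho'(z-u)+\varrho u'\big)(z-c)=(z-u)^2-\varrho .
$$
Thus $\varrho'=1$, so $\varrho(r)=r$. Moreover, for almost every $r$ and with the same sign in both equations,
$$
c=u\pm\sqrt r,\qquad u'=\pm\frac1{\sqrt r}.
$$
Since $u(\rho_-)=u(\rho_+)=0$, the minus sign occurs on a set of positive measure. In particular it occurs at a point of continuity of $c$, and therefore almost everywhere near that point. There $u-\sqrt r$ is strictly decreasing, whereas $c$ is nondecreasing. This contradiction proves that $T_*<\infty$ for $\theta\le\theta_0(\rho_-,\rho_+)$.

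*Step 4: the singularity.* Suppose that $\int_0^{T_*}\|\partial_x^2\rho\|_\infty dt<\infty$. By (3.2) and Gronwall's lemma, $|\partial_x\lambda|\le B$ on the real axis up to $T_*$, for some $B$. Therefore
$$
|\mathcal TP|\le B,\qquad |P|\ge\pi J/B .
$$
Let $\kappa_1=\frac12\min_\pm\kappa(\rho_\pm M_\theta)>0$, and choose $t_0<T_*$ with $B(T_*-t_0)\le\kappa_1/2$. At time $t_0$, we have $|P|\ge\kappa_1$ outside a compact subset of phase space, and $J\ge J_0>0$ on this subset. Following the characteristics, we obtain
$$
|P|\ge\min(\kappa_1/2,\ \pi J_0/B)\qquad\text{for }t_0\le t<T_* .
$$
This bound extends to $\mathbb C_+$ by the maximum principle, and contradicts Theorem 1. ∎

## 7. Cauchy transforms and slit domains

We collect here the elementary facts used above. If $h$ is a Schwartz function, $\mathcal Ch$ is smooth on $\overline{\mathbb C_+}$ and has the asymptotic expansion $\sum_kz^{-k-1}\int v^kh\,dv$ at infinity.

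**Lemma 4.** *Let $\Phi$ be holomorphic in $\mathbb C_+$, continuous on $\overline{\mathbb C_+}$, and tend to zero at infinity. If $h=-\frac1\pi\operatorname{Im}\Phi|_{\mathbb R}$ is a Schwartz function, then $\Phi=\mathcal Ch$. In particular, for real Schwartz functions $g$ and $h$,*
$$
\mathcal Cg\;\mathcal Ch=\mathcal C(g\,\mathcal Hh+h\,\mathcal Hg). \tag{7.1}
$$
*Moreover, if $|h|\le B\langle v\rangle^{-2}$ and $|h(v)-h(w)|\le L|v-w|^{1/2}$, then*
$$
\|\mathcal Hh\|_\infty\le CB\log(e+L/B). \tag{7.2}
$$

*Proof.* The harmonic function $\operatorname{Im}(\Phi-\mathcal Ch)$ vanishes on $\mathbb R$ and at infinity. So $\Phi-\mathcal Ch$ is constant, and hence zero. Applying this to $\Phi=\mathcal Cg\,\mathcal Ch$ gives (7.1).

For (7.2), we split the integral at $|v-w|=\ell$ and at $|v-w|=1$. This gives the bound $C(L\sqrt\ell+B|\log\ell|+B)$, and we choose $\ell=\min(1,B^2/L^2)$. ∎

**Lemma 5.** *Let $\Lambda$ be holomorphic and injective on $\mathbb C_+$, with $|\Lambda(z)-z|\le C/\operatorname{Im}z$. If its image contains $\Omega(a_1,a_2)$ for some $a_1<a_2$, then*
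$$
\Lambda(z)=z+\frac\rho{z-u},\qquad \rho>0,\qquad u-2\sqrt\rho\le a_1<a_2\le u+2\sqrt\rho .
$$

*Proof.* The image is simply connected and different from $\mathbb C$. Its complement in the Riemann sphere is thus a nontrivial closed subarc, containing $\infty$, of the arc that joins $a_2$ to $a_1$ through $\infty$. The image is therefore the plane slit along one or two real half-lines.

A conformal map from $\mathbb C_+$ onto such a domain is obtained by composing $z^2$ or $z+1/z$ with real Möbius maps. It is thus a real rational function of degree two. The behavior at infinity forces $\Lambda=z+\rho/(z-u)$, with $\rho$ and $u$ real. Since $\Lambda$ does not map $\mathbb C_+$ into itself, $\rho>0$. The image is then $\Omega(u-2\sqrt\rho,u+2\sqrt\rho)$, which gives the inequalities. ∎
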